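# When does an implicit system stop behaving like a map? An entropy gap and dense bifurcations in codimension $d+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all solutions of a smooth implicit system $F(x_n,x_{n+1};\lambda)=0$, $x_n\in\mathbb R^d$, that stay near a periodic orbit. No solvability is assumed in either time direction. The dynamics depends on whether the characteristic polynomial $\Delta$ of the orbit vanishes identically. If $\Delta\not\equiv0$, the dynamics is that of a local diffeomorphism, however singular the individual steps are. The case $\Delta\equiv0$ has codimension exactly $d+1$ at every period. In generic families it makes the topological entropy jump, by at least a constant depending only on $d$. The generic scalar jump is exactly $\log 2$. We reduce this bifurcation to one scalar quadratic recurrence and show that it generically creates horseshoes. For an open set of families, its fold locus is dense in an open region of parameters.

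## 1. Introduction

### 1.1 Setting

Consider
$$F_n(x_n,x_{n+1};\lambda)=0,\qquad x_n\in\mathbb R^d,\quad \lambda\in\mathbb R^m. \tag{1}$$
The maps $F_n$ are $C^\infty$ with values in $\mathbb R^d$. They are independent of $n$, or periodic in $n$ with a prescribed period. *Generic* means residual in the Whitney $C^\infty$ topology.

Fix a periodic orbit $x^*$ of least period $\ell$, counting the phase of $F_n$, at a parameter value that we call $0$. The orbit is *separated* if its $\ell$ transitions $(x_j^*,x^*_{j+1})$, labelled by phase, are distinct. Put
$$G_n(x,y;\lambda)=F_n(x_n^*+x,x_{n+1}^*+y;\lambda),\qquad \mathcal G(x,\lambda)_n=G_n(x_n,x_{n+1};\lambda).$$
From now on solutions are measured from $x^*$. Let $A_n,B_n$ be the derivatives of $G_n$ at $0$ in its two state arguments, and put $(Ly)_n=A_ny_n+B_ny_{n+1}$.

Group sequences into blocks of $\ell$ consecutive states, each block lying in $\mathbb R^N$, $N=d\ell$. Let $S$ be the left shift by one block. Then $L=P(S)$, where
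$$(P(z)\xi)_j=A_j\xi_j+B_j\xi_{j+1}\quad(0\le j<\ell),\qquad \xi_\ell=z\xi_0 .$$
The polynomial $\Delta=\det P$ lies in $\mathbb R[z]_{\le d}$. When the steps are solvable forward, its roots are the multipliers. We call $x^*$ a **Kronecker orbit** if $\Delta\equiv0$, that is, if $P$ is a singular pencil.

For $X\in\mathbb R^N$, viewed as an $\ell$-periodic sequence, let $\Phi(X,\lambda)\in\mathbb R^N$ be one block of $\mathcal G(X,\lambda)$. Define $L_{X,\lambda}$, $P_{X,\lambda}$ and $\Delta_{X,\lambda}$ from the derivatives at $(X,\lambda)$. A Kronecker orbit is **versal** if $m=d+1$ and $(X,\lambda)\mapsto(\Phi(X,\lambda),\Delta_{X,\lambda})$ is a local diffeomorphism at $0$.

We write $\|u\|=\sup_j|u_j|$ and $\|u\|_k=\sup_j2^{-|j-k|}|u_j|$. Bounded sets of sequences carry the product topology. Define the **entropy jump** of the orbit by
$$\mathfrak h=\lim_{\rho\to0}\ \limsup_{\lambda\to0}\ h_{\rm top}\big(S|\Omega_\rho(\lambda)\big),\qquad \Omega_\rho(\lambda)=\{x:\ \|x\|\le\rho,\ \mathcal G(x,\lambda)=0\}.$$
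It measures the entropy per period that bifurcates from the orbit itself.

### 1.2 Previous results

Oliveira [O] treats bifurcations of (1) when all $B_n$ are invertible. Buescu and Oliveira [BO] allow singular steps. They classify the generic one-parameter singular event and two codimension-two interactions, for orbits of period $\ell$ and $2\ell$. Their result covering all multiple periods, Proposition 3.5, assumes backward solvability and hyperbolicity. They propose a programme for higher codimension and list simultaneous forward and backward singularity as an open problem.

Beardmore and Webster [BW] give normal forms for singular difference-algebraic equations. Hyperbolic sets and invariant manifolds for relations are studied in [Sa, LL, Cha, Che]. Chaos caused by switching between two given branches of a differential inclusion is studied in [RS]. Waterhouse [W] proved that singular $d\times d$ pencils have codimension $d+1$. The condition $\Delta\not\equiv0$ is a standard solvability hypothesis for linear economic models [KW]. I know of no earlier analysis of the nonlinear dynamics that bifurcates when it fails.

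### 1.3 Results

Let $\tau_d>1$ solve $\tau^{d+1}=\tau^d+1$. Let $\Sigma_K$ be the set of two-sided $0$–$1$ sequences in which distinct $1$'s are at distance at least $K$. The shift on $\Sigma_{d+1}$ has entropy $\log\tau_d$.

**Theorem A (dichotomy and threshold).**

1. *Suppose $\Delta\not\equiv0$, with $n_c$ roots on the unit circle, counted with multiplicity. For each finite $r\ge1$ there are $C^r$ families of diffeomorphisms $f_\lambda$ of $\mathbb R^{n_c}$ and embeddings $\Psi_\lambda:\mathbb R^{n_c}\to\mathbb R^N$ such that, for small $\lambda$, the small solutions of (1) are exactly the small block sequences $(\Psi_\lambda f_\lambda^k\xi)_{k\in\mathbb Z}$. Moreover $\mathfrak h=0$.*
2. *In a generic family with any number of parameters, every separated Kronecker orbit has $\mathfrak h\ge\log\tau_d$.*
3. *A generic family with $m\le d$ has no Kronecker orbit of any period. In a generic family with $m=d+1$, all Kronecker orbits are separated and versal. At each admissible period they occur in a nonempty open set of $(d+1)$-parameter families.*

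Explicit maps, invertible or not, always satisfy $\Delta\not\equiv0$. Thus $d+1$ is the first codimension at which a periodic orbit has a bifurcation that no smooth explicit map, in any dimension, can reproduce.

**Theorem B (scalar model).** *At a versal Kronecker orbit there are a quadratic form $Q$ on $\mathbb R^{d+1}$ and a germ of submersion $\lambda(c,p)$, $(c,p)\in\mathbb R\times\mathbb R^{d+1}$, with the following property.*

*Given $R$, there are $C,t_0>0$ such that for $|c|,|p|\le R$ and $0<t<t_0$ there is a shift-equivariant embedding $u\mapsto x(u)$ of $\{u\in\mathbb R^{\mathbb Z}:\|u\|\le R\}$, with $\|x(u)\|\le Ct$. The sequence $x(u)$ is a solution at the parameter $\lambda(t^2c,tp)$ if and only if*
$$Q(u_k,\dots,u_{k+d})+\sum_{i=0}^dp_iu_{k+i}+c+e_k(u,c,p;t)=0\qquad(k\in\mathbb Z). \tag{2}$$
*The remainder is smooth on $\ell^\infty$, shift-equivariant, and satisfies*
$$|e_k|\le Ct,\qquad |e_k(u,c,p;t)-e_k(u',c',p';t)|\le Ct\big(\|u-u'\|_k+|c-c'|+|p-p'|\big). \tag{3}$$
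*The correspondence preserves invertibility of the linearisation on $\ell^\infty$, and periodic vectors in its kernel. If $R$ is large compared with $R'$, it captures every solution with $\|x\|\le R't$ and $|c|,|p|\le R'$.*

The form $Q$ is given by (5) below and is defined up to a nonzero factor. A **horn** is a set $\{\lambda(t^2c,tp):(c,p)\in W,\ 0<t<t_0\}$, with $W$ nonempty, open and bounded. It is open and has $0$ in its closure.

**Theorem C (chaos).** *Fix the first derivatives $A_n,B_n$ of a versal Kronecker orbit. For an open dense set of values of the second state derivatives, every versal unfolding has the following properties.*

1. *Throughout a horn there is a compact invariant set of solutions of size $O(t)$, conjugate to some $\Sigma_K$. It is hyperbolic: at each such parameter, the linearisations along it are uniformly invertible on $\ell^\infty$.*
2. *If $d=1$, then $\mathfrak h=\log2$.*

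A periodic solution has *multiplier $1$* if its linearised equation has a nonzero solution of the same period.

**Theorem D (dense bifurcations).** *Suppose a versal Kronecker orbit has $Q$ sufficiently close to $Q_*=u_0^2-\frac12u_1^2$. Then there is a horn in which the parameters having a periodic solution of size $O(t)$ with multiplier $1$ are dense. For every $d\ge1$ and every admissible $\ell$, this occurs in a nonempty open set of $(d+1)$-parameter families.*

So in codimension $d+1$ the full bifurcation diagram can robustly fail to be a locally finite union of hypersurfaces. For scalar systems this happens in codimension two, although hyperbolicity is dense among scalar explicit maps [KSS].

**Example.** Section 7.3 of [BO] considers the 2-periodic system
$$F_0=(y-1)^2-x,\qquad F_1=2(x-1)^2-y+\nu(x-1)-\mu .$$
Its period-two orbits are described there by two tangent curves, $\mu=0$ and $\mu=-\nu^2/4$. With $s=x_1-1$,
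$$\Phi=(s^2-x_0,\ 2s^2+\nu s-\mu-x_0),\qquad \Delta=2sz-4s-\nu .$$
Hence $(0,1)$ is a versal Kronecker orbit. In terms of $s_k=x_{2k+1}-1$, the system is $s_{k+1}^2=2s_k^2+\nu s_k-\mu$, so $Q=2Q_*$. Section 6 gives $\mathfrak h=\log2$. The substitution $s=\nu(u-1)/4$ gives equation (6) below, with $e=0$ and $\mu=-(1+\delta^2)\nu^2/8$. Therefore an open region between those two curves is densely filled with parabolas of folds.

**Scope.** Theorem A(1) uses the standard Lyapunov–Perron method (compare [Cha, Che]) and is included to complete the dichotomy. The linear codimension count for $\ell=1$ is due to [W]. The other assertions are, to my knowledge, new. As in [BO], all statements concern solutions following the itinerary of the reference orbit.

## 2. Regular pencils: proof of Theorem A(1)

In blocks, (1) reads $(P(S)X)_k=R(X_k,X_{k+1},\lambda)$, where $R$ and its state derivative vanish at $0$. After a cutoff and a restriction of $\lambda$, all derivatives of $R$ are bounded and its Lipschitz constant in the states is as small as we wish. Small solutions are unaffected.

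Since $\Delta\not\equiv0$, the Weierstrass form [Ga, Ch. XII] splits $P(S)X=h$, by constant changes of variables and equations, into
$$a_{k+1}=M_sa_k+h_k^s,\qquad \xi_{k+1}=M_c\xi_k+h_k^c,\qquad b_k=M_ub_{k+1}+h^u_k .$$
Here $M_s$ and $M_u$ have spectrum in the open unit disc, and $M_c$ has size $n_c$ and spectrum on the circle.

Take $\beta>1$ close to $1$. For $1\le i\le r+1$, let $E_i$ be the sequence space with norm $\sup_k\beta^{-i|k|}|X_k|$. For $h\in E_i$, the system has a unique solution in $E_i$ with $\xi_0=\xi$. It is $X=\Lambda\xi+Hh$, with $\Lambda$ and $H$ bounded. Hence $X\mapsto\Lambda\xi+HR(X,SX,\lambda)$ is a contraction of every $E_i$.

Differentiate its Picard iterates $i$ times in $(\xi,\lambda)$. The highest derivative is contracted in $E_i$. The other terms are products of lower derivatives of total order at most $i$, and by induction are bounded in $E_i$. Thus derivatives up to order $r+1$ are bounded uniformly along the iteration. By Arzelà–Ascoli, each entry of the fixed point is $C^r$ in $(\xi,\lambda)$.

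Put $\Psi_\lambda(\xi)=X_0$ and $f_\lambda(\xi)=\xi_1$. The map $\Psi_\lambda$ is a graph over $\xi$. Uniqueness and shift invariance give $f_\lambda^{-1}(\xi)=\xi_{-1}$ and $X_k=\Psi_\lambda f_\lambda^k\xi$.

Finally, $Df_0(0)=M_c$. Given $\epsilon>0$, there is therefore a norm in which $f_\lambda$ is $(1+\epsilon)$-Lipschitz near $0$ for small $\lambda$. Its entropy on compact invariant sets there is at most $n_c\log(1+\epsilon)$ [KH, Theorem 3.2.9]. So $\mathfrak h=0$. ∎

## 3. Singular periodic pencils

Let $\mathcal A$ be the vector space of all data $\mathbf a=(A_j,B_j)_{j\bmod\ell}$. Let $\mathcal S=\{\Delta\equiv0\}\subset\mathcal A$. Let $\mathcal S^\circ\subset\mathcal S$ be the set where $\Delta:\mathcal A\to\mathbb R[z]_{\le d}$ is a submersion. It is a submanifold of codimension $d+1$.

A sequence $y$ is a **pulse on $[a,b]$** if it vanishes outside $[a,b]$ and, for each residue $j$, the vectors $y_n$ with $n\in[a,b]$ and $n\equiv j\pmod\ell$ are linearly independent. Its length $s=b-a+1$ is then at most $d\ell$.

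**Lemma 1.** *We have $\Delta\equiv0$ if and only if $L$ has a nonzero finitely supported kernel vector. Any such vector with shortest supporting interval is a pulse. For a pulse $y$ and a residue $j$, the pairs $(y_n,y_{n+1})$ with $n\in[a-1,b]$ and $n\equiv j$ are linearly independent.*

*Proof.* Finitely supported kernel vectors of $L$ correspond to Laurent polynomial kernel vectors of $P$. This gives the first assertion.

Let $y$ have shortest supporting interval $[a,b]$, of length $s$. Suppose $\sum c_ky_{j+k\ell}=0$ is a nontrivial relation with all $j+k\ell\in[a,b]$. Then $y'=\sum c_kS^ky$ is a nonzero kernel vector. It is supported in $|n-j|\le s-1$ and has $y'_j=0$. Its restrictions to $n<j$ and to $n>j$ are therefore kernel vectors of length less than $s$. One of them is nonzero, a contradiction.

In a relation among the pairs, the first components force all coefficients with $n\in[a,b]$ to vanish. The remaining coefficient vanishes because $y_a\ne0$. ∎

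By the last assertion, for a fixed pulse $y$ the linear map $\mathbf a\mapsto L_{\mathbf a}y$ is onto the space of sequences supported in $[a-1,b]$. That space has dimension $d(s+1)$. Consequently
$$I_{a,b}=\{(\mathbf a,y):\ y\text{ is a pulse on }[a,b],\ L_{\mathbf a}y=0\}$$
is a manifold of dimension $\dim\mathcal A-d$. The projections of finitely many $I_{a,b}$ cover $\mathcal S$.

**Lemma 2.** *The set $\mathcal S^\circ$ is nonempty, and the semialgebraic set $\mathcal S\setminus\mathcal S^\circ$ has codimension at least $d+2$.*

*Proof.* We first find a point of each $I_{a,b}$ over $\mathcal S^\circ$. Let $\varepsilon_n$ be the standard basis vector of $\mathbb R^d$ with index $\lfloor n/\ell\rfloor \bmod d$. Define
$$A_n\varepsilon_n=\alpha_n\varepsilon_n,\qquad B_n\varepsilon_{n+1}=-\beta_n\varepsilon_n .$$
Here $\alpha,\beta$ have period $d\ell$ and equal $1$, except that $\alpha_b=\beta_{a-1}=0$. The pulse equal to $\varepsilon_n$ on $[a,b]$ lies in $\ker L$.

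The pairs $(n\bmod\ell,\varepsilon_n)$, for $n\in\mathbb Z/d\ell$, label the rows and columns of $P(z)$. Row $n$ reads
$$\alpha_n\xi^n-\beta_nz^{\lfloor (n+1)/\ell\rfloor-\lfloor n/\ell\rfloor}\xi^{n+1}.$$
For $z\neq0$, a kernel vector is determined by $\xi^a$. So the corank is one. The kernel is spanned by the vector with entries $z^{-\lfloor n/\ell\rfloor}$ for $a\le n\le b$. The left kernel is spanned by the vector with entries $z^{\lfloor n'/\ell\rfloor}$ for $b\le n'\le a-1+d\ell$. All other entries are zero. The adjugate of $P$ is the product of these vectors times a nonzero rational function $f$.

If $n'\equiv n\pmod \ell$, varying the corresponding entry of $A_{n'}$ varies $\Delta$ by $fz^{(n'-n)/\ell}$. If $n'+1\equiv n$, varying the corresponding entry of $B_{n'}$ varies it by $fz^{(n'+1-n)/\ell}$. The difference $n'-n$ takes every value from $0$ to $d\ell-1$. We obtain the $d+1$ independent variations $f,fz,\dots,fz^d$, so this point lies over $\mathcal S^\circ$.

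Let $D(\mathbf a)$ be the sum of the squares of the maximal minors of the differential of $\Delta$. Let $\Pi_y$ be the orthogonal projection of $\mathcal A$ onto $\{\mathbf a:L_{\mathbf a}y=0\}$. The map $(\mathbf a,y)\mapsto(\Pi_y\mathbf a,y)$ is rational, continuous and onto $I_{a,b}$. By the example, $D(\Pi_y\mathbf a)$ is a nonzero rational function.

Hence $\{D=0\}$ has empty interior in $I_{a,b}$, and has dimension at most $\dim\mathcal A-d-1$. It is invariant under scaling of $y$, so its projection to $\mathcal A$ has dimension at most $\dim \mathcal A-d-2$. ∎

### The quadratic form

Fix $\mathbf a\in\mathcal S^\circ$. A variation $\dot{\mathbf a}$ gives $\dot\Delta=\operatorname{tr}(\operatorname{adj}P\,\dot P)$. Since $\dot\Delta=1$ is attained, $\operatorname{adj}P(z)\ne0$ for every $z\in\mathbb C$. The Smith form therefore gives real polynomial matrices $U,V$, with polynomial inverses, such that
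$$UPV=\operatorname{diag}(I_{N-1},0),\qquad \det U\det V=1 .$$
Let $v$ be the last column of $V$ and $w$ the last row of $U$. Then
$$\operatorname{adj}P=vw,\qquad \dot\Delta=w\dot Pv. \tag{4}$$
For a scalar sequence $u$, put
$$\mathbf Q(u)=\tfrac12\,w(S)\,D_x^2\mathcal G(0,0)\,[v(S)u,\,v(S)u]. \tag{5}$$

**Lemma 3.** *We have $\mathbf Q(u)_k=Q(u_k,\dots,u_{k+d})$ for a quadratic form $Q$. Up to a nonzero factor, $Q$ is well defined and depends continuously on $\mathbf a\in\mathcal S^\circ$ and the second derivatives. For fixed $\mathbf a$, the linear map from second derivatives to $Q$ has all diagonal forms in its range.*

*Proof.* Suppose equation $i$ of block $k$ can involve variable $j$ of block $k+\iota$, where $\iota\in\{0,1\}$. By (4), $w_iz^\iota v_j$ has degree at most $d$. Hence $\deg w_i+\iota+\deg v_j\le d$ whenever both factors are nonzero. So only $u_k,\dots,u_{k+d}$ occur in $\mathbf Q(u)_k$.

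Neither $v$ nor $w$ vanishes at any complex point. Thus every polynomial factorisation of $\operatorname{adj}P$ into a column and a row has the form $(\kappa v)(\kappa^{-1}w)$, with $\kappa$ constant. This change multiplies $Q$ by $\kappa$. The degrees are bounded, so normalising $v$ and taking convergent subsequences gives continuity.

Let $\chi_k$ be the indicator sequence of $\{k\}$, and let $y=v(S)\chi_0$. Every finitely supported kernel vector is a finite combination of shifts of $y$. So $y$ has shortest support and is a pulse. By Lemma 1, for each residue $j$ there is a quadratic map $T_j:\mathbb R^{2d}\to\mathbb R^{2d}$ with
$$T_j\Big(\sum_{n\equiv j}c_n(y_n,y_{n+1})\Big)=\sum_{n\equiv j}c_n^2\,(y_n,y_{n+1}).$$
Adding $[\dot A_j\ \dot B_j]\,T_j$ to each $G_j$ adds $(w\dot Pv)(S)(u^2)=\dot\Delta(S)(u^2)$ to $\mathbf Q(u)$, where $u^2$ is the entrywise square. The polynomial $\dot\Delta$ is arbitrary in $\mathbb R[z]_{\le d}$. ∎

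## 4. Proof of Theorem A(2) and A(3)

**Transversality.** At a separated tuple, the values and first derivatives of $F$ at the $\ell$ transitions can be varied independently. Consider the map $J:(X,\lambda)\mapsto(\Phi,\mathbf a)$ on the set of all separated tuples. The multijet transversality argument [GG, Ch. II, §4] shows that, generically and for all $\ell$, the map $J$ is transverse to:

- the submanifold $\{0\}\times\mathcal S^\circ$;
- the strata of $\{0\}\times(\mathcal S\setminus\mathcal S^\circ)$;
- each map $I_{a,b}\to\mathbb R^N\times\mathcal A$, $(\mathbf a,y)\mapsto(0,\mathbf a)$.

By Lemma 2, the first two conditions exclude separated Kronecker orbits for $m\le d$ and make them versal for $m=d+1$. The third says that
$$(X,\lambda,y)\mapsto(\Phi(X,\lambda),\,L_{X,\lambda}y)$$
is a submersion at each zero with $y$ a pulse on $[a,b]$. Here $y$ ranges over sequences supported in $[a,b]$, and the second component over sequences supported in $[a-1,b]$.

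**Repeated transitions.** We adapt the count in [BO, Lemma 3.6]. Suppose an orbit has $n_v$ distinct states and $n_e$ distinct transitions, both labelled by phase. They form a strongly connected graph. If $n_e=n_v$, the graph is a single cycle, traversed once per least period. So an orbit that is not separated has $n_e\ge n_v+1$.

A Kronecker orbit has both a singular $A_n$ and a singular $B_n$, because a pulse in the kernel satisfies $B_{a-1}y_a=A_by_b=0$. This gives $dn_e+2$ independent conditions on $dn_v+m$ variables. Generically they have no solution when $m\le d+1$.

**The entropy gap.** Take a separated Kronecker orbit of a generic family and a pulse $y_*\in\ker L$ on $[a,b]$. The map
$$\Theta(X,\lambda,y,t)=\Big(\Phi(X,\lambda),\ \frac{\mathcal G(X+ty,\lambda)-\mathcal G(X,\lambda)}t\Big)$$
extends smoothly to $t=0$, where it is the submersion above. For small $t$ it therefore has zeros $(X_t,\lambda_t,y_t)$ tending to $(0,0,y_*)$.

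Thus $X_t$ is a periodic solution, and $X_t+ty_t$ is an exact solution that agrees with it outside $[a,b]$. Only the equations indexed by $[a-1,b]$ involve this pulse. There are at most $d\ell+1\le(d+1)\ell$ of them. Hence, for every $u\in\Sigma_{d+1}$,
$$X_t+t\sum_ku_kS^{-k}y_t$$
is an exact solution. For $t\ne0$ this embeds $\Sigma_{d+1}$ equivariantly in $\Omega_\rho(\lambda_t)$, with $\rho\to0$ as $t\to0$. Therefore $\mathfrak h\ge\log\tau_d$.

Taking all affine perturbations of the $G_j$ as parameters makes $J$ a submersion. So the argument also proves: *a separated periodic orbit has $\mathfrak h=0$ in every unfolding if and only if $\Delta\not\equiv0$.*

**Existence.** Choose $\mathbf a\in\mathcal S^\circ$. By Lemma 3, choose second derivatives with $Q=Q_*$.

The kernel of $D_X\Phi=P(1)$ is spanned by the periodic sequence $v(S)\mathbf 1$, where $\mathbf 1$ is the constant sequence. In that direction, (4) and (5) give
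$$\dot\Delta(S)u=D\mathbf Q(\mathbf 1)u=(2-S)u .$$
So the $X$-derivative of $(\Phi,\Delta)$ is injective. Affine perturbations of the $G_j$ vary $(\Phi,\Delta)$ in every direction, and $d+1$ of them complete this derivative to an isomorphism.

Place these germs at $\ell$ distinct transitions using cutoffs. We obtain a versal Kronecker orbit. By the inverse function theorem and Lemma 3, every nearby family has a versal Kronecker orbit with $Q$ near $Q_*$. This completes Theorem A and proves the existence assertion of Theorem D. ∎

## 5. Proof of Theorem B

Identify $p$ with $\sum p_iz^i$, and let $\mathbf e$ be the last basis vector of $\mathbb R^N$. By versality, the equations
$$\Phi=c\,U(1)^{-1}\mathbf e,\qquad \Delta=p$$
define smooth functions $X(c,p)$ and $\lambda(c,p)$. They parametrise the manifold on which the first $N-1$ components of $U(1)\Phi$ vanish. These components have surjective $X$-derivative. Hence the manifold projects submersively to parameter space, and $\lambda(c,p)$ is a submersion.

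At the parameter $\lambda=\lambda(t^2c,tp)$, substitute
$$x=X(t^2c,tp)+tY,\qquad Y=V(S)(\zeta,u),$$
with $\zeta_k\in\mathbb R^{N-1}$ and $u_k\in\mathbb R$. The operators $U(S)$, $V(S)$ and their inverses have finite range. Taylor's formula gives
$$\mathcal G(x,\lambda)=t^2c\,U(1)^{-1}\mathbf e+tP(S)Y+t^2\Big(\dot P(S)Y+\tfrac12D_x^2\mathcal G(0,0)[Y,Y]\Big)+O(t^3).$$
Here $\dot P$ is the $t$-derivative of $P_{X,\lambda}$ at $t=0$. Since $\det P_{X,\lambda}=tp$, (4) gives $w\dot Pv=p$.

Apply $U(S)$. Divide the first $N-1$ rows by $t$ and the last row by $t^2$. The system becomes
$$\zeta+th_1=0,\qquad \mathbf Q(u)+p(S)u+c+h_2+th_3=0 .$$
The $k$th entry of each $h_i$ is a fixed smooth function of $(c,p,t)$ and of boundedly many entries of $(\zeta,u)$ near $k$. Moreover, $h_2=0$ when $\zeta=0$. On bounded sets, such maps are smooth on $\ell^\infty$ and Lipschitz for $\|\cdot\|_k$, uniformly in $k$.

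For small $t$, the first equation has a unique solution $\zeta=Z(u,c,p,t)$ with $\|\zeta\|\le R$. It is smooth, equivariant and $O(t)$. Comparing two solutions gives
$$\|Z-Z'\|_k\le Ct\big(\|Z-Z'\|_k+\|u-u'\|_k+|c-c'|+|p-p'|\big).$$
So $Z$ has Lipschitz constant $O(t)$ in these norms.

Put $e=h_2+th_3$, evaluated at $\zeta=Z$. The derivatives of $h_2$ in $(u,c,p)$ are $O(\|\zeta\|)=O(t)$, and (3) follows.

The linearisation of (2) is the Schur complement of the invertible block $I+tD_\zeta h_1$. This gives the assertions on invertibility and periodic kernel vectors. Finally, if $\|x\|\le R't$ and $|c|,|p|\le R'$, then $(\zeta,u)$ is bounded in terms of $R'$ alone. Hence all such solutions are captured. ∎

## 6. Proof of Theorem C

### Horseshoes

We continue explicit solutions in $\ell^\infty$, as in the anti-integrable method [AA]. Write $Q=\sum Q_{ij}u_iu_j$ with $Q_{ij}=Q_{ji}$, and put $q(z)=\sum Q_{ii}z^i$. At $(c,p,t)=(0,-q,0)$, the left side of (2) is
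$$E(u)_k=\sum_iQ_{ii}(u_{k+i}^2-u_{k+i})+\sum_{i\ne j}Q_{ij}u_{k+i}u_{k+j}.$$
It vanishes on $\Sigma_{d+1}$. Impose the open condition

**(N)** $q$ has no zero on the unit circle, and $DE(\chi_0)$ is invertible on $\ell^\infty$.

This condition is also dense. By Lemma 3, we may change the diagonal part $Q^{\rm diag}$ freely, which achieves the first requirement. We may then replace $Q$ by $Q^{\rm diag}+s(Q-Q^{\rm diag})$. At $s=0$, the operator $DE(\chi_0)=q(S)\operatorname{diag}(2\chi_0-1)$ is invertible. It depends on $s$ through $s$ times a finite-rank operator. So it is invertible for all but finitely many $s$.

Assume (N). The operator $\Gamma=-q(S)^{-1}$ is convolution with an exponentially decaying kernel. For $u\in\Sigma_K$ with $K>d$,
$$DE(u)\,\Gamma=I+\sum_{k:\,u_k=1}D\mathbf Q(\chi_k)\,\Gamma .$$
The matrix $D\mathbf Q(\chi_k)$ is supported in rows $[k-d,k]$ and columns $[k-d,k+d]$. So the displayed operator is the identity on the rows outside these row intervals.

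On the union of the row intervals it is a block matrix. Each diagonal block is the invertible block for a single $1$. The off-diagonal part has norm tending to $0$ as $K\to\infty$. Hence, for large $K$, the operators $DE(u)^{-1}$ are uniformly bounded on $\Sigma_K$.

Now take $(c,p)$ near $(0,-q)$ and $t$ small. By (3) and the contraction principle, (2) has exactly one solution in a closed ball of fixed radius less than $1/2$ about each $u\in\Sigma_K$. Its linearisation is uniformly invertible. The resulting map on $\Sigma_K$ is injective and equivariant. It is continuous in the product topology, by compactness and uniqueness. This proves part 1.

### The scalar jump

Let $d=1$. Then $\Delta=\prod A_j\pm z\prod B_j$, so exactly one $A_j$ and exactly one $B_j$ vanish. Relabel so that $B_{\ell-1}=0$. Solving the other equations forward leaves a single relation
$$g(u_k,u_{k+1};\lambda)=0,\qquad u_k=x_{k\ell},$$
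where $g(\cdot,\cdot;0)$ has no linear part.

Here $v$ is the constant tangent vector to the solved block, and the last entry of $w$ is a nonzero constant. Expanding $w(S)\mathcal G$ to second order along solved blocks shows that the quadratic part of $g$ is a nonzero multiple of $Q$. Assume
$$Q_{00}\,Q_{11}\,(Q_{00}^2-Q_{11}^2)\det Q\ne0 .$$
This is an open dense condition by Lemma 3.

*Lower bound.* Reversing time if necessary and multiplying $g$ by a constant, we may take its quadratic part to be
$$Q(x,y)=(y-\alpha x)^2-\kappa x^2,\qquad \kappa\ne0,\quad|\alpha^2-\kappa|<1 .$$
On solved blocks, $\Delta$ is a nonzero multiple of the linear polynomial whose coefficients are the two partial derivatives of $g$. By versality there are $(u_*,\lambda)=O(t^2)$ such that, at $(u_*,u_*)$, $g=-t^2$ and both partial derivatives vanish. Then
$$t^{-2}g(u_*+tx,u_*+ty;\lambda)\longrightarrow Q(x,y)-1$$
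in $C^1$ on compact sets. The limiting successors of $x$ are $y=\alpha x\pm\sqrt{1+\kappa x^2}$.

If $\kappa<0$, Cauchy–Schwarz gives $y^2\le(\alpha^2-\kappa)/|\kappa|<1/|\kappa|$. Choose $R^2$ strictly between these two numbers. For small $t$, every $x\in[-R,R]$ has two uniformly separated successors in $[-R,R]$. The entropy is at least $\log 2$.

If $\kappa>0$, put $a_\pm=\alpha\pm\sqrt\kappa$, so that $|a_+a_-|<1$. On any fixed interval and for small $t$, each $x$ has two successors at distance at least $1$ from each other. They can be labelled so that one is within $2$ of $a_+x$ and the other within $2$ of $a_-x$.

Start from $0$ and use blocks of $2n$ choices, with $n$ of each label. Each block gives $|x_{2n}|\le|a_+a_-|^n|x_0|+C_n$, so all these orbits stay in a fixed interval. Different choices give $1$-separated orbits. The entropy is at least $\frac1{2n}\log\binom{2n}n$, which tends to $\log2$.

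We have counted forward orbits in a compact interval. The two-sided orbit space is the inverse limit of the one-sided one and has the same entropy. Thus $\mathfrak h\ge\log 2$.

*Upper bound.* On a small square $[-\rho,\rho]^2$ and for small $\lambda$, the derivatives $g_{xx}$, $g_{yy}$ and the Hessian determinant are nonzero. Each point therefore has at most two successors and two predecessors. So at most $2^n$ orbit segments $(u_0,\dots,u_n)$ have a given entry at a given position.

Along each of the curves $g_x=0$ and $g_y=0$, the function $g$ has nonzero second derivative. Hence only finitely many points satisfy $g=g_xg_y=0$. Given $\epsilon>0$, choose a finite set $Z$ containing their coordinates and $\pm\rho$, and dividing $[-\rho,\rho]$ into intervals shorter than $\epsilon$.

At most $(n+1)|Z|2^n$ segments have an entry in $Z$. The others form a one-dimensional manifold. Each of its components is an arc of diameter at most $\epsilon$ on which every coordinate is strictly monotone. At an end of the arc, some coordinate tends to a point of $Z$ from one side. For each position, point and side there are at most $2^n$ such arcs.

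Thus $3(n+1)|Z|2^n$ sets of diameter at most $\epsilon$ cover all segments. Hence $\mathfrak h\le\log2$. ∎

## 7. Proof of Theorem D

Put $\varphi(y)=(y-1)/\sqrt2$.

**Proposition 4.** *There are $\varepsilon>0$ and a nonempty open interval $I\subset(0,1)$ with the following property. Let $e(u,\delta)$ be a shift-equivariant $C^1$ map, defined for $\|u\|\le3$ and $0\le\delta\le1$, such that*
$$|e_k|\le\varepsilon,\qquad|e_k(u,\delta)-e_k(u',\delta')|\le\varepsilon(\|u-u'\|_k+|\delta-\delta'|).$$
*Then, for a dense set of $\delta\in I$, the equation*
$$u_k^2+\delta^2=\varphi(u_{k+1})^2+e_k(u,\delta) \tag{6}$$
*has a periodic solution with multiplier $1$.*

This implies Theorem D. Take $c=\delta^2-\frac12$, $p$ near the polynomial $z$, $Q$ near $Q_*$ and $t$ small. Then (2) has the form (6), and (3) gives the required bounds. Letting $\delta\in I$, $p$ and $t$ vary gives the horn. The open sets of families were constructed in Section 4.

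To prove the proposition, we attach a fold value of $\delta$ to each itinerary that passes once near $u=0$. We then choose the itinerary so that this value is any prescribed point of $I$, and close it up. The covering mechanism is that of the blenders of Bonatti and Díaz [BD].

### Step 1. The limiting relation

Fix $\gamma=10^{-2}$ and $\theta=10^{-5}$. Call $1\pm\sqrt2\,y$ the *successors* of $y$, and $\pm\varphi(y)$ its *predecessors*. Taking predecessors preserves the interval $|y|\le1+\sqrt2$. Let $\mathcal J=\{0.2\le|y|\le2.3\}$. Then
$$\text{every }y\text{ with }|y|\le2.33\text{ has a successor in }\mathcal J. \tag{7}$$
Indeed, $1-\sqrt2|y|\in[-2.3,1]$. If its modulus is less than $0.2$, the other successor lies in $(1.8,2.2)$.

Define a *standard past* by $y_{-1}=-\varphi(0)$ and $y_k=(-1)^k\varphi(y_{k+1})$ for $k\le-2$. Let $\mathcal P$ be the closure of its set of entries. It consists of those entries and the 2-cycle $(1\pm\sqrt2)/3$.

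All iterated successors of $0$ lie in $1+\sqrt2\,\mathbb Z[\sqrt2]$. This set contains neither $0$ nor a point of the 2-cycle. Hence no point of $\mathcal P$, and no iterated predecessor of such a point, is $0$. By compactness there is $\eta\in(0,0.05)$ such that
$$\text{all predecessors of orders }0,\dots,20\text{ of points of }\mathcal P\text{ have modulus at least }\eta. \tag{8}$$

We now choose three small constants in this order: $\delta_0=2^{-n_0/2}$ with $n_0$ a large integer, then $x_0\le\theta\delta_0$, then $\varepsilon$.

### Step 2. Skeletons and their solutions

A *skeleton* is a sequence $y$ with a set $\mathcal C$ of critical times. Either $\mathcal C=\{0\}$, or $\mathcal C=n\mathbb Z$ and $y$ is $n$-periodic. Let $\hat y$ be $y$ with its critical entries replaced by $0$. We require
$$y_k=\omega_k\varphi(\hat y_{k+1}),\qquad \omega_k=\pm1,\quad\omega_0=1,$$
$$|y_0-\delta_0|\le\delta_0/2,\qquad \eta\le|y_k|\le2.5\quad(k\notin\mathcal C).$$

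Fix $|x|\le x_0$. Consider sequences $z$ with $\|z-y\|\le4\theta\delta_0$, taken $n$-periodic in the periodic case. Put $\delta=z_0$, and let $u$ be $z$ with its critical entries replaced by $x$. Put $s_k=x$ for $k\in\mathcal C$ and $s_k=\delta$ otherwise.

Then $u_k^2+\delta^2=z_k^2+s_k^2$ for every $k$. So (6) follows from
$$z_k=\omega_k\varphi(u_{k+1})+g_k(z), \tag{9}$$
where
$$g_k=\omega_k\,\psi\big(\varphi(u_{k+1}),\,e_k(u,\delta)-s_k^2\big),\qquad \psi(a,b)=a\big(\sqrt{1+b/a^2}-1\big).$$

For $|b|\le a^2/2$ we have
$$|\psi|\le|b/a|,\qquad |\psi_a|\le C|b|/a^2,\qquad |\psi_b|\le C/|a|.$$
At noncritical times, $|a|\ge\eta/2$ and $|b|\le4\delta_0^2+\varepsilon$, and $\delta^2$ has derivative at most $4\delta_0$. At critical times, $a\ge\delta_0/4$ and $|b|\le x_0^2+\varepsilon$. With the stated order of constants, we obtain
$$|g_k|\le\theta\delta_0,\qquad |g_k(z)-g_k(z')|\le\theta\big(\|z-z'\|_k+|z_0-z_0'|\big). \tag{10}$$
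The second bound also holds when $z,z'$ lie near different skeletons with the same $\mathcal C$ and the same $\omega_k$. If the two values of $a$ have opposite signs, they differ by at least $\eta$, and the bound on $|\psi|$ suffices.

Since $4/\sqrt2+1<4$ and $1/\sqrt2+2\theta<0.8$, the right side of (9) is a contraction of the ball into its interior. Denote its fixed point by $z(y,x)$. It is $C^1$ in $x$. Define
$$\delta(y,x)=z_0(y,x),\qquad \delta^*(y)=\max_{|x|\le x_0}\delta(y,x).$$

Suppose skeletons $y^{(n)}$ converge entrywise to a skeleton $y$ with $\mathcal C=\{0\}$, and that their periods, if any, tend to infinity. If $x_n\to x$, every limit point of $z(y^{(n)},x_n)$ solves (9) for $(y,x)$ in the same closed ball. By uniqueness,
$$\delta(y^{(n)},\cdot)\to\delta(y,\cdot)\quad\text{uniformly}. \tag{11}$$

In Steps 3–5, all skeletons have $\mathcal C=\{0\}$ and the standard past.

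### Step 3. The maximum is interior

We claim that
$$\delta(y,\pm x_0)<\delta(y,0). \tag{12}$$

First let $e=0$, and put $D=z(y,\pm x_0)-z(y,0)$. For $k\ge1$, the right side of (9) then depends only on $z_{k+1}$ and $z_0$. The Lipschitz bounds give $\sup_{k\ge1}|D_k|\le4\theta|D_0|$.

The equation at $k=0$ is $\sqrt{\delta^2+x^2}=\varphi(z_1)$. Therefore $D_0+\kappa=D_1/\sqrt2$, where, with $\delta=\delta(y,\pm x_0)$,
$$\kappa=\sqrt{\delta^2+x_0^2}-\delta\ge x_0^2/(5\delta_0).$$
Hence $D_0\le-x_0^2/(10\delta_0)$.

Restoring $e$ moves each fixed point by $O(\varepsilon/\delta_0)$, uniformly in $y$. So (12) holds when $\varepsilon$ is small compared with $x_0^2$.

### Step 4. An order property

*Suppose $y,y'$ have the same signs $\omega_0,\dots,\omega_{n-1}$, where $n\geq1$, and $y_n-y_n'\ge\gamma$. Then $\delta^*(y)-\delta^*(y')$ has the sign of $\omega_0\cdots\omega_{n-1}$.*

It suffices to prove this for $\delta(y,x)-\delta(y',x)$ at each $x$. Put $D=z(y,x)-z(y',x)$. Then $\|D\|\le6$ and $D_n\ge\gamma/2$. For $j<n$, (9) and (10) give
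$$D_j=\omega_jD_{j+1}/\sqrt2+r_j,\qquad |r_j|\le\theta(\|D\|_j+|D_0|),$$
with the first term absent when $j=-1$.

For $0\le k\le n$, let
$$M_k=\sup_j2^{-\max(j-k,0)}|D_j|.$$
If $j<k$, then $|r_j|\le2\theta M_k$, and so $|D_j|\le0.8M_k$. These indices therefore do not contribute to the supremum. It follows that
$$M_k\le\max(|D_k|,\ M_{k+1}/2)\qquad(0\le k<n).$$

We show by downward induction that $M_k\le1200|D_k|$. This holds for $k=n$. If it holds for $k+1$, then
$$|r_k|\le2\theta M_{k+1}\le0.024\,|D_{k+1}|.$$
So $D_k$ has the sign of $\omega_kD_{k+1}$, and $|D_k|\ge|D_{k+1}|/2$. The bound on $M_k$ follows. Multiplying the signs down to $k=0$ proves the claim.

### Step 5. Every point of an interval is a fold value

Let $I=\{|\delta-\delta_0|<\gamma\delta_0/2\}$ and fix $\hat\delta\in I$. We construct signs $\omega_k$ and centres $a_k\in\mathcal J$ for $k\ge1$.

Start with $a_0=\delta_0$, $\omega_0=1$ and $a_1=1+\sqrt2\,\delta_0$. Using (7), continue with $a_k=\omega_k\varphi(a_{k+1})$ for $k<n_0$. At later stages we will maintain
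$$|\omega_k\varphi(a_{k+1})-a_k|\le3\gamma. \tag{13}$$

For $n\ge n_0$ and $|a-a_n|\le3\gamma$, define a sequence $Y_n(a)$ as follows. It has the standard past and $n$th entry $a$. Its entries at $n-1,\dots,0$ are given by $y_k=\omega_k\varphi(y_{k+1})$. Its later entries are successive successors in $\mathcal J$, chosen by a fixed rule.

By (13),
$$|y_k-a_k|\le\frac{3\gamma}{1-2^{-1/2}}<0.11\qquad(1\le k\le n).$$
Also $|y_0-\delta_0|=\delta_0|y_{n_0}-a_{n_0}|$. So $Y_n(a)$ is a skeleton, and $|y_k|\ge0.09$ for $k\geq1$.

We maintain the following property.

**($H_n$)** The number $\hat\delta$ lies between $\delta^*(Y_n(a_n-3\gamma))$ and $\delta^*(Y_n(a_n+3\gamma))$.

It holds for $n=n_0$. Indeed, these two skeletons have $y_0=\delta_0(1\pm3\gamma)$, while $|\delta^*-y_0|\le4\theta\delta_0$.

Assume $(H_n)$. Subdividing $[a_n-3\gamma,a_n+3\gamma]$, we find $b,b'$ in it with $|b-b'|\le\gamma$ and with $\hat\delta$ between $\delta^*(Y_n(b))$ and $\delta^*(Y_n(b'))$. By (7), choose $a_{n+1}\in\mathcal J$ and $\omega_n$ with $b=\omega_n\varphi(a_{n+1})$. This preserves (13).

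The two skeletons $Y_{n+1}(a_{n+1}\pm3\gamma)$ have $n$th entries $b\pm3\gamma/\sqrt2$, in some order. Since $3/\sqrt2>2$, one of these exceeds both $b$ and $b'$ by at least $\gamma$. The other is below both by at least $\gamma$. Step 4 now gives $(H_{n+1})$.

Predecessor maps are contractions. Hence both sequences $Y_n(a_n\pm3\gamma)$ converge entrywise to a single skeleton $y$, with $|y_k|\ge0.09$ for $k\ge1$. By (11), $\delta^*(y)=\hat\delta$.

### Step 6. Closing the orbit

Define a $2n$-periodic sequence $y^{(n)}$ by
$$y_k^{(n)}=y_k\quad(-n\le k<0),\qquad y^{(n)}_n=y_{-n},\qquad y_k^{(n)}=\omega_k\varphi(y^{(n)}_{k+1})\quad(0\le k<n).$$
Its entries have modulus at most $1+\sqrt2$. For $0\le k\le n$,
$$|y_k^{(n)}-y_k|\le5\cdot2^{-(n-k)/2}.$$
So the entries with $1\le k\le n-20$ have modulus at least $0.08$. Those with $n-20<k\le n$ have modulus at least $\eta$, by (8). Thus, for large $n$, $y^{(n)}$ is a skeleton with $\mathcal C=2n\mathbb Z$, and $y^{(n)}\to y$.

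By (11) and (12), the function $\delta(y^{(n)},\cdot)$ attains its maximum at an interior point $x_n$, and the maximum tends to $\hat\delta$.

For each $x$ we have a $2n$-periodic solution $u(x)$ of (6) with $u_0(x)=x$. Differentiate (6) with respect to $x$ at $x_n$, where $\partial_x\delta=0$. Then $\partial_xu$ is a $2n$-periodic solution of the linearised equation, and its zeroth entry is $1$. Only the critical entries of $u$ are close to $0$, so its least period is $2n$. Hence $u(x_n)$ has multiplier $1$.

Since $\hat\delta\in I$ was arbitrary, this proves Proposition 4 and Theorem D. ∎
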